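# Descent, return times and cutoff for stochastic chain reaction networks of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurence and Robert proved that the four-species chain reaction network, started with $N$ molecules of its second species, decays quadratically on the time scale $\sqrt N$. We determine the descent for every number $m\ge4$ of species and every initial state. With $p=\lfloor m/2\rfloor$, the time scale is $N^{1-1/p}$ and the extremal trajectory is $(1-t/t_*)_+^{p/(p-1)}$. We identify $t_*$, and we prove that the worst-case return time and mixing time from states with at most $N$ molecules are asymptotic to $t_*N^{1-1/p}$, with cutoff.

## 1. Introduction

Fix $m\ge4$ and positive rate constants, and consider the network
$$\emptyset\xrightarrow{\kappa_0}S_1\xrightarrow{\kappa_1}S_1+S_2\xrightarrow{\kappa_2}S_2+S_3\to\cdots\to S_{m-1}+S_m\xrightarrow{\kappa_m}S_m\xrightarrow{\kappa_{m+1}}\emptyset .$$
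Mass-action kinetics defines a Markov chain $X$ on $\mathbb N^m$. Reaction $i$ moves $x$ to $x-e_{i-1}+e_{i+1}$ at rate $\kappa_ir_i(x)$, where
$$r_0=1,\qquad r_i=x_{i-1}x_i\quad(1\le i\le m+1).$$
Here $x_0=x_{m+1}=1$, and $e_k=0$ for $k\notin\{1,\dots,m\}$. We write $|\cdot|$ for the $\ell^1$ norm and $T_0$ for the hitting time of $0$.

The chain is irreducible. Indeed, running through the cycle shows that $x$ communicates with $x+e_1$ and with each $x+e_i+e_{i+1}$, hence with each $x+e_i$.

### Previous results

For $m=4$ and $X(0)=(0,N,0,v_N)$ with $v_N/\sqrt N$ convergent, Laurence and Robert [1, Section 7] proved that
$$\frac{X_2(\sqrt N t)}N\Rightarrow\Big(1-\frac t{t_\infty}\Big)^2\ \text{ on }[0,t_\infty),\qquad t_\infty=\frac1{\kappa_5}\sqrt{\frac{2\kappa_4}{\kappa_3}}\;\frac{\Gamma(\frac{\kappa_0}{2\kappa_5})}{\Gamma(\frac{\kappa_0}{2\kappa_5}+\frac12)}.\tag{1}$$
(The introduction of [1] prints a different constant. Our result agrees with the one in their Section 7, displayed here.) They state their belief that this is *the* interesting class of initial states. For longer chains, their descent theorem concerns odd $m$ with all odd coordinates of order $N$, where the decay takes time of order one.

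Positive recurrence of all weakly reversible networks, including this one, was recently proved by Cappelletti and Cuniberti [2] and by Peng, Deng, Zou and Li [3]. Those theorems give no asymptotics for return times. For other networks, mixing times are bounded above in [4] and below in [5]. Cutoff for density-dependent chains is proved in [6]. I know of no extension of (1) to $m\ge5$, and of no sharp return or mixing time for this network, even for $m=4$.

### New results

Put
$$p=\lfloor m/2\rfloor,\quad \gamma=1-\tfrac1p,\quad \lambda=\kappa_0,\quad \mu=\kappa_{2p+1},\quad a_j=\frac{\kappa_{2j+1}}{\kappa_{2j+2}}\ \ (1\le j<p).$$
Let $(t_i)$ be a Poisson process of rate $\lambda$ on $\mathbb R$, and let $E,E_i$ be independent standard exponential variables.

- For even $m$, put $L\equiv1$ and $\nu=0$.
- For odd $m$, let $L$ be the stationary $M/M/\infty$ queue with arrival times $(t_i)$ and service rate $\nu=\kappa_{m+1}$.

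Define
$$V_*^2=\sum_{t_i\le0}E_i\exp\Big(-2\mu\int_{t_i}^0L_t\,dt\Big),\qquad \beta=\lambda\,\mathbb E\Big[\sqrt{V_*^2+E}-V_*\Big],$$
$$c_*=\big(2\beta^2\lambda^{p-2}a_1\cdots a_{p-1}\big)^{1/p},\qquad t_*=\frac1{\gamma c_*},\qquad u_\xi(t)=\Big(\xi^\gamma-\frac t{t_*}\Big)_+^{1/\gamma}.$$
For even $m$, $V_*^2$ has the Gamma law of shape $\lambda/2\mu$ and rate $1$, by Campbell's formula. Hence
$$\beta=\mu\,\Gamma\big(\tfrac\lambda{2\mu}+\tfrac12\big)\big/\Gamma\big(\tfrac\lambda{2\mu}\big).$$
In particular $t_*=t_\infty$ when $m=4$.

**Theorem 1.** Let $m\ge4$, and let $X(0)=x^N$ be any states with $\limsup|x^N|/N\le1$. The following limits hold in probability, for every finite $T$.

**(a)** There are stopping times $\sigma_N$ with $\sigma_N/N^\gamma\to0$ such that $\xi_N=X_2(\sigma_N)/N$ satisfies $(\xi_N-1)_+\to0$,
$$\sup_{t\le T}\Big|\frac{X(\sigma_N+N^\gamma t)}N-u_{\xi_N}(t)\,e_2\Big|\to0,\qquad\text{and}\qquad \frac{T_0}{N^\gamma}-t_*\xi_N^\gamma\to0 .$$

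**(b)** If $\sum_{i\text{ odd}}x_i^N=o(N^\gamma)$ and $x_2^N/N\to\xi$, then $\xi_N\to\xi$ and
$$\sup_{t\le T}\big|X_2(N^\gamma t)/N-u_\xi(t)\big|\to0 .$$

**(c)** In the setting of (b), for $2\le j\le p-1$,
$$\frac{X_{2j}(N^\gamma t)}{N^{1-(j-1)/p}}\to\Big(\frac\lambda{c_*}\Big)^{j-1}a_1\cdots a_{j-1}\,u_\xi(t)^{1-(j-1)/p}$$
in Lebesgue measure on $[0,t_*\xi^\gamma]$.

**Theorem 2.** Let $m\ge4$ and let $\pi$ be the stationary law. Then
$$\max_{|x|\le N}\mathbb E_xT_0\sim\mathbb E_{Ne_2}T_0\sim t_*N^\gamma,$$
$$\max_{|x|\le N}\big\|\mathbb P_x(X(tN^\gamma)\in\cdot)-\pi\big\|_{TV}\longrightarrow\begin{cases}1,&t<t_*,\\0,&t>t_*.\end{cases}$$

Theorem 1(b) contains (1). Theorems 1(a) and 2 are new even for $m=4$. They confirm the belief stated in [1]: only a stock of $S_2$ survives on the longest time scale. We do not identify $\xi_N$ outside the setting of (b).

### The idea

This paragraph is heuristic. Molecules of odd species cross the chain at rate $\lambda$. They drive a flux $\lambda a_jx_{2j}/x_{2j+2}$ from $S_{2j}$ to $S_{2j+2}$ for $j\le p-2$. The last transfer occurs in bursts, with average flux $\beta\sqrt{2a_{p-1}x_{2p-2}}$. If these fluxes all equal $F$, then $F=c_*x_2^{1/p}$, and $u_\xi$ solves $\dot u=-c_*u^{1/p}$.

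The proof has two main ingredients. Explicit Lyapunov functions control arbitrary initial states. A maximum principle then treats all the intermediate time scales at once.

The burst rule $V^2\mapsto V^2+E$ and its Gamma equilibrium come from [1]. Correcting test functions with a Poisson equation is classical; see [7]. So is deriving cutoff from hitting times; see [8].

## 2. Lyapunov functions

Put $\iota=m-2p$ and
$$y_j=x_{2j},\qquad P_j=y_1+\dots+y_j\quad(j\le p),\qquad s_j=x_1+x_3+\dots+x_{2j-1}\quad(j\le p+\iota),$$
$$s=s_{p+\iota},\qquad \ell=x_{2p+1},\qquad \rho=\sum_{i\text{ even}}r_i,\qquad r=\sum_ir_i .$$
Thus $s$ counts the molecules of odd species, $\ell=1$ for even $m$, and always $\max(1,\ell)\le\rho$. The generator $\mathcal L$ satisfies
$$\mathcal Ls_j=\lambda-\kappa_{2j}r_{2j},\qquad \mathcal LP_j=\kappa_1x_1-\kappa_{2j+1}r_{2j+1}.\tag{2}$$
There is no explosion, since $\mathcal L|x|\le\lambda+\kappa_1|x|$.

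Given an initial state $x$ and a stopping time $\tau$, write $\langle f\rangle=\mathbb E_x\int_0^\tau f(X(t))\,dt$. Suppose $H,f,g\ge0$ and $\mathcal LH\le g-f$ at all states visited before $\tau$. Dynkin's formula and localization give
$$\langle f\rangle\le H(x)+\langle g\rangle .$$
We call this *testing with $H$*. In Sections 2–4, constants $C$ depend only on the network.

**Lemma 3.** There are functions with $s\le\Psi\le Cs$ and $0\le\widetilde\Psi\le Cs_{p-1}$ such that
$$\mathcal L\Psi\le C-\rho-x_1-s_{p-1}^{1/(p-1)}-s^{1/p},\qquad \mathcal L\widetilde\Psi\le C+Cr_{2p-1}-s_{p-1}^{1/(p-1)} .$$

*Proof.* We treat two cases together:
$$(q,d,R)=(p,\ \ell,\ \rho)\qquad\text{or}\qquad(q,d,R)=(p-1,\ 0,\ r_0+r_2+\dots+r_{2p-2}+r_{2p-1}).$$
Call $f\ge0$ *controlled* if $\mathcal LH\le CR-f$ for some $H$ with $0\le H\le Cs_q$. Positive combinations of controlled functions are controlled, as are smaller functions. So are $1$, $d$ and $R$. We show that $s_j^{1/j}$ is controlled for $j\le q$.

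*Step 1.* For $0\le j<q$, let
$$w_j=(x_{2j+1}-x_{2j+2}-d)_+,\qquad f_j=r_{2j+1}1_{w_j>0},\qquad f_q=0 .$$
The jumps of $w_j$ have size one. Let $U_j$ be the total rate of its upward jumps. We claim that
$$U_j\le C(R+f_{j+1}).\tag{3}$$
Upward jumps come from reaction $2j$, from a decrease of $d$, or from reaction $2j+3$. The first two have rate at most $CR$. The third raises $w_j$ only if $x_{2j+2}\le x_{2j+1}-d$, which we now assume.

Suppose $j=q-1$. If $q=p-1$, then $r_{2j+3}\le R$ by definition. If $q=p$, then $\ell\le x_{2p-1}$, so $r_{2p+1}\le r_{2p}\le R$.

Suppose $j<q-1$. There are three possibilities.

- If $x_{2j+3}\le x_{2j+1}$, then $r_{2j+3}\le r_{2j+2}\le R$.
- If $x_{2j+2}\le x_{2j+4}$, then $r_{2j+3}\le r_{2j+4}\le R$.
- Otherwise $x_{2j+4}<x_{2j+2}\le x_{2j+1}-d<x_{2j+3}-d$, so $r_{2j+3}=f_{j+1}$.

This proves (3). Since $\mathcal Lw_j\le U_j-\kappa_{2j+1}f_j$, downward induction shows that all $U_j$ and $f_j$ are controlled.

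*Step 2.* Distinguishing whether $x_{2j+2}=0$ gives
$$x_{2j+1}\le w_j+d+r_{2j+2}.\tag{4}$$
As $w_0\le f_0$, the function $s_1=x_1$ is controlled. Suppose $s_j^{1/j}$ is controlled, with $1\le j<q$. Put $\alpha=1/(j+1)$ and
$$H=\sum_{k=1}^{w_j}\big(1-s_jk^{\alpha-1}\big)_+\le w_j .$$
Only reactions $0$ and $2j$ change $s_j$.

Reaction $0$ never raises $H$. If $s_j+1\le(w_j/2)^{1-\alpha}$, it lowers $H$ by at least $w_j^\alpha/2$, through the terms with $k\ge w_j/2$. Otherwise $w_j^\alpha\le C(1+s_j^{1/j})$.

Reaction $2j$ lowers $s_j$ by one. This raises the $k$th term only if $k^{1-\alpha}\ge\max(1,s_j-1)\ge s_j/2$. Hence $H$ rises by at most $1+2w_j/s_j$, and
$$r_{2j}w_j/s_j\le x_{2j}w_j\le f_j .$$

The other reactions contribute at most $U_j$ to $\mathcal LH$. Therefore
$$\mathcal LH\le-\tfrac\lambda2w_j^\alpha+C\big(R+s_j^{1/j}+f_j+U_j\big),$$
and $w_j^\alpha$ is controlled. By (4), so is $s_{j+1}^\alpha\le s_j^{1/j}+w_j^\alpha+d+r_{2j+2}$. This completes the induction.

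*Step 3.* For $q=p$, we have shown that $\rho+x_1+s_{p-1}^{1/(p-1)}+s^{1/p}$ is controlled, because $s^{1/p}\le s_p^{1/p}+\ell$. Add a large multiple of $s_1+\dots+s_{p+\iota}$ to the corresponding $H$. By (2), this gives $\Psi$. For $q=p-1$, adding a large multiple of $s_1+\dots+s_{p-1}$ gives $\widetilde\Psi$. ∎

By concavity, $\mathcal L(1+\Psi)^\gamma\le\gamma(1+\Psi)^{-1/p}\mathcal L\Psi$. We can therefore fix an integer $M$ and constants $c_1,C_1>0$ with
$$\mathcal L(1+\Psi)^\gamma\le-c_1+C_11_{s\le M}.\tag{5}$$

**Lemma 4.** There is a function with $|x|\le G\le C|x|$ such that
$$\mathcal LG\le C-r-1_{s\le M}\sum_{j=1}^py_j^{1/(p+1-j)} .$$

*Proof.* Put $g_p=y_p$ and, for $j<p$,
$$g_j=\big(y_j^{1/(p+1-j)}-y_{j+1}^{1/(p-j)}\big)_+ .$$
Then $y_j^{1/(p+1-j)}\le g_j+\dots+g_p$, and each $g_j$ has bounded jumps.

For $j<p$ we have $g_jy_{j+1}\le y_j$, hence $g_jr_{2j+2}\le r_{2j+1}$. The latter inequality also holds for $j=p$ when $m$ is odd. In these cases $H_j=g_j\,(M+1-s_{j+1})_+$ satisfies
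$$\mathcal LH_j\le Cr-\lambda g_j1_{s\le M}.$$
For even $m$ and $j=p$, this holds with $H_p=0$, because $g_p=r_{m+1}$.

Take $G=\frac p\lambda\sum_jH_j+A\sum_jP_j+A'\Psi$. By (2) and Lemma 3, it suffices to choose first $A$ and then $A'$ large. ∎

Testing with $\Psi$ and $G$ gives, for every stopping time,
$$\langle\rho+x_1\rangle\le C\big(s(x)+\mathbb E\tau\big),\qquad\langle r\rangle\le C\big(|x|+\mathbb E\tau\big).\tag{6}$$

Concavity also gives $\mathcal L(1+G)^\gamma\le C(1+|x|)^{-1/p}-c_21_{s\le M}$ for some $c_2>0$. By (5), the function
$$(1+\Psi)^\gamma+(C_1/c_2)(1+G)^\gamma$$
has drift at most $-c_1/2$ outside a finite set. That set is thus reached in mean time at most $C(1+|x|)^\gamma$, and the chain is positive recurrent by Foster's criterion. Consequently
$$\mathbb E_xT_0\le C(1+|x|)^\gamma.\tag{7}$$

We record two more inequalities, for $1\le j<p$ and integers $k,k'\ge1$:
$$r_{2j+1}1_{y_j\le k'}\le\frac{k'}k\,r_{2j+2}+r_{2j+1}1_{y_{j+1}<k},\tag{8}$$
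$$\langle r_{2j+1}1_{y_{j+1}<k}\rangle\le Ck+C\langle r_{2j+3}1_{y_{j+1}\le k}\rangle.\tag{9}$$
The first follows from $y_{j+1}r_{2j+1}=y_jr_{2j+2}$. For the second, test with $(k-y_{j+1})_+$.

## 3. The initial layer

Write $J=N^{1/p}$, so that $N^\gamma=N/J$. "With high probability" (whp) means with probability tending to one. Let $\sigma_N$ be the hitting time of
$$\mathcal G_N=\{s\le M,\ \ y_j\le NJ^{-1/2}\text{ for }2\le j\le p\}.$$

**Proposition 5.** Suppose $\limsup|x^N|/N\le1$. Then:

1. $\sup_{t\le N}|X(t)|\le N+o_P(N)$.
2. $\sigma_N=o_P(N^\gamma)$.
3. If $s(x^N)=o(N^\gamma)$, then $\sup_{t\le\sigma_N}|X_2(t)-x_2^N|=o_P(N)$.

*Proof of 1.* Let $\mathcal V(x)=\sum_i\log x_i!$. For $1\le i<m$, reaction $i$ changes $\mathcal V$ by
$$\log\frac{x_{i+1}+1}{x_{i-1}}\le\frac{x_{i+1}}{x_{i-1}}=\frac{r_{i+1}}{r_i}.$$
Reaction $0$ raises $\mathcal V$ by at most $r_1$, and the last two reactions do not raise it. By (6), the total upward variation of $\mathcal V(X)$ on $[0,N]$ has mean $O(N)$.

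On the other hand, $\log|x|!-|x|\log m\le\mathcal V(x)\le\log|x|!$. Reaching size $(1+\varepsilon)N$ therefore requires $\mathcal V$ to rise by at least $(\varepsilon-o(1))N\log N$. Apply Markov's inequality.

*Proof of 2.* Put $\Theta=(NJ^{-1/2})^{1/(p-1)}$, so that $N/\Theta=o(N^\gamma)$. Outside $\mathcal G_N$, Lemma 4 and (5) show that $(1+\Psi)^\gamma+C_1G/\Theta$ has drift at most $-c_1/2$ for large $N$. Thus
$$\mathbb E_x\sigma_N\le C(1+s(x))^\gamma+C|x|/\Theta .$$
It therefore suffices to show, for each $\varepsilon>0$, that $\{s\le3\varepsilon N\}$ is reached in time $o_P(N^\gamma)$.

We use three stages. By part 1 and the strong Markov property, each stage may be assumed to start with $|x|\le2N$. Recall that each $s_j$ increases only through reaction $0$, which has rate $\lambda$.

*Stage A: wait until $s_{p-1}\le NJ^{-1/2}$.* Until then $\mathcal L\Psi\le C-\Theta$. The mean duration is thus $O(N/\Theta)$.

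*Stage B: wait until $x_{2p-1}<\varepsilon N$.* Let $\tau$ be the duration of this stage, stopped at time $N^\gamma$ and when $s_{p-1}$ exceeds $2NJ^{-1/2}$. Whp the latter does not happen before time $N^\gamma$. It is therefore enough to prove $\mathbb E\tau=o(N^\gamma)$. By (6), $\langle r\rangle\le CN$. Put
$$K=J^{1/6},\qquad\chi=\Big(1-\frac{K^2y_p+K\ell}N\Big)_+ .$$

First test with $H=NK^{-2}\chi^2$.

- Reaction $2p-1$ changes $H$ by at most $-\chi+K^2/N\le-\chi+1/K$.
- Reaction $2p+1$ raises $H$ by at most $2$, and only if $\ell<N/K$. In that case $r_{2p+1}\le r_{2p}/(\varepsilon K)$.
- A decrease of $\ell$ raises $H$ by at most $2/K$.

No other reaction raises $H$. Hence $\langle\chi r_{2p-1}\rangle\le C_\varepsilon N/K$.

Next test with $\chi\widetilde\Psi$. The jumps of $\chi$ are at most $K^2/N$, and $\widetilde\Psi\le CNJ^{-1/2}$ up to time $\tau$. So $\mathcal L(\chi\widetilde\Psi)\le\chi\mathcal L\widetilde\Psi+Cr/K$, and
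$$\big\langle\chi\,s_{p-1}^{1/(p-1)}\big\rangle\le C_\varepsilon N/K .$$

Now test with $(k-s_{p-1})_+$, for an integer $k\ge1$. When $s_{p-1}\le k$, we have $r_{2p-2}\le k\,r_{2p-1}/(\varepsilon N)$. Hence $\langle1_{s_{p-1}<k}\rangle\le C_\varepsilon k$.

Finally, $y_p\le r$ and $\ell\le r$ before $\tau$, so $\langle1-\chi\rangle\le CK^2$. Integrate the inequality
$$1\le(1-\chi)+1_{s_{p-1}<k}+\chi\,(s_{p-1}/k)^{1/(p-1)}$$
with $k=\lceil(N/K)^\gamma\rceil$. This gives
$$\mathbb E\tau\le C_\varepsilon\big(K^2+(N/K)^\gamma\big)=o(N^\gamma).$$

*Stage C, for odd $m$: wait until $\ell\le\varepsilon N$.* Since $\mathcal Ls=\lambda-\nu\ell$, the mean duration is at most $C/\varepsilon$.

After these stages, $s_p\le\varepsilon N+o_P(N)$ and $\ell\le\varepsilon N$. Thus $s\le3\varepsilon N$ whp.

*Proof of 3.* Fix $\delta>0$. Let $\tau$ be the minimum of $\delta N^\gamma$ and the first time $|X|>2N$. Put
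$$k_j=\lceil2J^{p+1-j}\rceil,\qquad I_j=\langle r_{2j+1}1_{y_j\le k_j}\rangle .$$
By (8) and (9), $I_j\le CJ\langle\rho\rangle+Ck_{j+1}+CI_{j+1}$ for $j<p$. Also $I_p\le k_p\langle\rho\rangle$.

By (6), the mean number of jumps of $X_2$ up to $\tau$ is at most
$$C\langle x_1\rangle+CI_1\le C\delta N+o(N).$$
Since $\sigma_N\le\tau$ whp and $\delta$ is arbitrary, the claim follows. ∎

## 4. The burst process

Start the queue from $L_0=l$, with $l=1$ for even $m$, and use only the Poisson points in $(0,\infty)$. For $v\ge0$, put
$$\Lambda_t=\mu\int_0^tL_u\,du,\qquad W_t=\sum_{0<t_i\le t}E_ie^{-2(\Lambda_t-\Lambda_{t_i})},\qquad V_t=\sqrt{v^2e^{-2\Lambda_t}+W_t}.$$
The pair $(V,L)$ is Markov. With primes denoting derivatives in $v$, its generator is
$$\mathcal Af=\lambda(\mathcal Kf-f)-\mu lvf'+\nu l\big(f(v,l-1)-f(v,l)\big),\qquad\mathcal Kf(v,l)=\mathbb Ef\big(\sqrt{v^2+E},\,l+\iota\big).$$

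From any state, $\Lambda$ increases by more than $1$ within time $1+2/\mu$ with probability bounded below. Its mean occupation time of any unit interval is therefore bounded, and
$$\mathbb E\int_0^\infty e^{-|\Lambda_t-a|}\,dt\le C\qquad\text{for all }a\in\mathbb R\text{ and all }l.\tag{10}$$
Adding a customer only increases $L$, so the Mecke formula and (10) give $\mathbb EV_*^2<\infty$. By construction, the pair $(V_*,L_0)$ of Section 1 has a stationary law for $(V,L)$.

**Lemma 6.** There is a function $h$ with $\mathcal Ah=\beta-\mu lv$ such that the functions $h_k=\mathcal K^kh$, $k\ge0$, have the following properties.

- **(a)** $0\le h_k'\le1$, $h_k'$ is $C$-Lipschitz in $v$, and $v(1-h_k')\le C(1+k)$.
- **(b)** $h_k(v,l)$ is $C$-Lipschitz in $k$ and in $l$, and $|h_k-v|\le C(1+k+l+\log(1+v))$.
- **(c)** For $k\ge1$, $h_k'(v,l)=2v\big(h_k(v,l)-h_{k-1}(v,l+\iota)\big)\le Cv$.

*Proof.* Let $\psi(v)=\lambda\mathbb E[\sqrt{v^2+E}-v]$. This function is bounded, $|\psi'(v)|\le\lambda\min(1,v^{-2})$, and $\beta=\mathbb E\psi(V_*)$.

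We have $0\le V_t'\le e^{-\Lambda_t}$ and $V_t\ge ve^{-\Lambda_t}$. Hence $|\partial_v\psi(V_t)|$ is bounded both by $\lambda e^{-\Lambda_t}$ and by $\lambda v^{-1}e^{-|\Lambda_t-\log v|}$. By (10),
$$\mathbb E\int_0^\infty|\partial_v\psi(V_t)|\,dt\le C\min(1,1/v).\tag{11}$$

For odd $m$, add an initial customer with an independent service time $\zeta$, and call the resulting process $\widetilde V$. At time $\zeta$ the queues agree, and $e^{-\mu\zeta}V_\zeta\le\widetilde V_\zeta\le V_\zeta$. The Markov property and the bound $C/v$ in (11) give
$$\mathbb E\int_0^\infty|\psi(V_t)-\psi(\widetilde V_t)|\,dt\le C\,\mathbb E\zeta\le C .$$

Comparing with a stationary start, which has finite mean, now shows that
$$\phi(v,l)=\int_0^\infty\big(\mathbb E_{v,l}\psi(V_t)-\beta\big)\,dt$$
converges absolutely. The function $\phi$ is Lipschitz in $l$ and continuously differentiable in $v>0$, with $|\phi'|\le C\min(1,1/v)$. The Markov property gives
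$$\mathbb E\phi(V_t,L_t)-\phi(v,l)=\int_0^t\big(\beta-\mathbb E\psi(V_u)\big)\,du,$$
so $\mathcal A\phi=\beta-\psi$. Since $\mathcal Av=\psi-\mu lv$, the function $h=v+\phi$ solves the required equation.

Differentiate the identity
$$\mathbb EV_t+\mathbb E\int_0^tV_u\,d\Lambda_u=v+\mathbb E\int_0^t\psi(V_u)\,du$$
in $v$, and let $t\to\infty$. Since $\int_0^\infty e^{-\Lambda_t}d\Lambda_t=1$, we get
$$h'=\mathbb E\int_0^\infty V_t'\,d\Lambda_t\in[0,1].$$
Moreover $V_t''=e^{-2\Lambda_t}W_t/V_t^3$ vanishes before the first Poisson point. After that point $W_t\ge E_1e^{-2\Lambda_t}$, where $E_1$ is its mark, so $V_t''\le e^{-\Lambda_t}E_1^{-1/2}$. Thus $0\le h''\le\sqrt\pi$ for $v>0$, and $h'$ extends continuously to $0$. This proves (a) for $k=0$.

For $k\ge1$, let $\Sigma$ be a sum of $k$ independent standard exponentials and put $Y=\sqrt{v^2+\Sigma}$. Then $h_k=\mathbb Eh(Y,l+\iota k)$. Hence $0\le h_k'\le1$ and $0\le h_k''\le\sqrt\pi+\mathbb E\Sigma^{-1/2}\le2\sqrt\pi$. Also
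$$v(1-h_k')\le\mathbb E\big[(Y-v)+Y\big(1-h'(Y,l+\iota k)\big)\big]\le\sqrt k+C .$$

Part (b) follows from the bounds on $\phi$ and from $h_{k+1}-h_k=\mathcal K^k(\mathcal Kh-h)$, since $\mathcal Kh-h$ is bounded. For (c), differentiate
$$\mathcal Kf(v,l)=\int_{v^2}^\infty f(\sqrt w,l+\iota)\,e^{v^2-w}\,dw$$
and use (b). ∎

## 5. Estimates during the descent

In Sections 5–7 we assume
$$X(0)=x^N\in\mathcal G_N,\qquad|x^N|\le2N,\qquad x_2^N/N\to\xi.\tag{12}$$
Constants may now also depend on parameters that are fixed as $N\to\infty$. Fix $T,z_0>0$. Put $Q=\lceil(\log N)^{3p}\rceil$ and
$$\mathcal R_N=\{s\le Q,\ \ y_1\le3N,\ \ y_j\le NJ^{-1/4}\text{ for }2\le j\le p\}.$$
Let $\tau_z$ be the first time that $y_1\le zN$. From now on, $\tau$ is the minimum of $TN^\gamma$, $\tau_{z_0}$ and the exit time from $\mathcal R_N$.

**Lemma 7.** Whp $X$ stays in $\mathcal R_N$ during $[0,TN^\gamma]$. The number of upward jumps of $y_1$ in this period has mean $O(N^\gamma)$.

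*Proof.* The second statement follows from (6). It rules out an exit through $y_1$.

In $\mathcal R_N$, if $y_{j+1}\ge NJ^{-1/2}$ then $r_{2j+1}\le3J^{1/2}r_{2j+2}$. So, up to the exit time, the mean number of upward jumps of $y_{j+1}$ from such levels is $O(NJ^{-1/2})$, by (6). This rules out an exit through $y_{j+1}$.

For $s$, divide time into intervals of length $Q/(12\lambda)$. Whp each interval meeting $[0,TN^\gamma]$ contains at most $Q/4$ occurrences of reaction $0$. On this event, $s$ can exceed $Q$ only after staying in $(M,Q]$ throughout one of the intervals.

By (5), from any state with $s\le Q$, the chain reaches $\{s\le M\}$ within time $CQ^\gamma$ with probability at least $1/2$. For a given interval, the stay therefore has probability at most $2\exp(-Q^{1/p}/C)$. A union bound finishes the proof. ∎

**Lemma 8.** The function $\mathcal E=JQ^2s_p+J^{1/2}\rho+r/J$ satisfies $\langle\mathcal E\rangle=o(N)$.

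*Proof.* By (6), $\langle\rho\rangle\le CN^\gamma$ and $\langle r\rangle\le CN$. It remains to show that $\langle s_p\rangle\le CN^{\gamma-\delta}$ for some $\delta>0$. To begin,
$$\langle x_1\rangle\le\langle r_2\rangle/(z_0N)\le CN^{\gamma-1}.$$

Let $1\le j<p$, and let $k$ be an integer with $1\le k\le N^\gamma$. Since $x_{2j+3}\le Q$, inequalities (9) and (8) give
$$\langle r_{2j+1}1_{y_{j+1}<k}\rangle+\langle r_{2j+1}1_{y_j\le k^2}\rangle\le CkQN^\gamma.\tag{13}$$

Put $g=(1-y_j/k^2)_+$ and $H=g\,(Q+1-s_j)_+$. Considering reactions $0$, $2j$ and $2j+1$, we find that in $\mathcal R_N$
$$\mathcal LH\le-\lambda g+Ck^2x_{2j-1}+CQk^{-2}r_{2j+1}1_{y_j\le k^2}.$$
Testing with $H$ and using (13),
$$\langle1_{y_j\le k^2/2}\rangle\le Ck^2\langle x_{2j-1}\rangle+CQ^2N^\gamma/k .$$
In $\mathcal R_N$ we also have
$$x_{2j+1}\le Q1_{y_j\le k^2/2}+2k^{-2}r_{2j+1}1_{y_{j+1}<k}+r_{2j+2}/k .$$
Together these give
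$$\langle x_{2j+1}\rangle\le CQ^3\big(k^2\langle x_{2j-1}\rangle+N^\gamma/k\big).$$
If $\langle x_{2j-1}\rangle\le CN^{\gamma-\delta}$ with $0<\delta\le1$, the choice $k=\lceil N^{\delta/3}\rceil$ yields $\langle x_{2j+1}\rangle\le CN^{\gamma-\delta/4}$. Induction on $j$ completes the proof. ∎

## 6. The descent

### Correctors

Fix $\theta>0$, and put $F=\theta J$, $b=F/\beta$ and $v=y_p/b$. The levels corresponding to the flux $F$ are
$$y_{p-1}^*=\frac{b^2}{2a_{p-1}},\qquad y_j^*=\frac{Fy_{j+1}^*}{\lambda a_j}\quad(j\le p-2).$$
Each $y_j^*$ is a constant multiple of $J^{p+1-j}$, and $y_1^*=(\theta/c_*)^pN$.

For $1\le j\le p-2$, define
$$B_j=\frac F\lambda\,s_{j+1},\qquad D_j=\kappa_{2j+2}\,x_{2j+1}\Big(a_jy_j-\frac F\lambda y_{j+1}\Big).$$
For the last transfer, define
$$B_{p-1}=b\,h_{s_p}(v,\ell)-y_p,\qquad D_{p-1}=\kappa_{2p-1}\,x_{2p-1}\,(y_{p-1}-y_{p-1}^*)\,\nabla,$$
where $\nabla=b\big(h_{s_p}(v+1/b,\ell)-h_{s_p}(v,\ell)\big)$.

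By Lemma 6, $|B_j|\le CJQ$ at states within one jump of $\mathcal R_N$. The jumps of $B_j$ are $O(J)$ at even-numbered reactions and $O(1)$ at odd-numbered ones. Moreover,
$$0\le x_{2p-1}\nabla\le Cx_{2p-1}(v+1/b)\le C(r_{2p}+s_p)/J.\tag{14}$$

**Lemma 9.** In $\mathcal R_N$, for $1\le j\le p-1$,
$$\mathcal LB_j=F-\kappa_{2j+1}r_{2j+1}+D_j+O(\mathcal E).$$

*Proof.* For $j\le p-2$ this follows from (2), with no error term.

For $j=p-1$, write $k=s_p$. We have $\mathcal L(-y_p)=-\kappa_{2p-1}r_{2p-1}+b\mu\ell v$. The contributions to the drift of $b\,h_{s_p}(v,\ell)$ are as follows.

Reaction $2p-1$ contributes $\kappa_{2p-1}x_{2p-1}y_{p-1}\nabla$. By Lemma 6(c), reaction $2p$ contributes
$$-\tfrac12\kappa_{2p}x_{2p-1}b^2h_k'=-\kappa_{2p-1}x_{2p-1}y_{p-1}^*h_k' .$$
Since $\nabla=h_k'+O(1/b)$, these two terms add up to $D_{p-1}+O(Js_p)$.

Reactions $0$ and $2p+1$, together with reaction $2p+2$ for odd $m$, contribute $b\mathcal Ah_k+O(r_{2p+1}/b)$. No other reaction changes $(s_p,y_p,\ell)$.

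Finally, $b(\mathcal Ah_k+\mu\ell v)$ equals $F$ when $k=0$. When $k\ge1$ it is $O(JQ^2)$, by Lemma 6(a) and (b). In both cases it equals $F+O(JQ^2s_p)$. ∎

### A maximum principle

**Lemma 10.** Fix $z>0$. There are random variables $\varepsilon_N\to0$ in probability such that the following holds whp, for all $0\le t_1\le t_2\le\tau$.

If $X_2\ge zN$ on $[t_1,t_2)$, then
$$X_2(t_1)-X_2(t_2)\ge c_*z^{1/p}J\,(t_2-t_1)-\varepsilon_NN .$$
If $X_2\le zN$ on $[t_1,t_2)$, then
$$X_2(t_1)-X_2(t_2)\le c_*z^{1/p}J\,(t_2-t_1)+\varepsilon_NN .$$

*Proof.* Take $\theta=c_*z^{1/p}$, so that $y_1^*=zN$. For $1\le j\le p-1$, put
$$Z_j=P_j-B_j-(y_1^*+\dots+y_j^*).$$
By (2) and Lemma 9, in $\mathcal R_N$,
$$\mathcal LZ_j=-F-D_j+O(\mathcal E),\qquad Z_j-Z_{j-1}=y_j-y_j^*+O(JQ),\tag{15}$$
the second relation being for $j\ge2$.

Let $\Delta=J^{3/2}$, and let $\eta$ be a smooth probability density supported in $[0,1]^{p-1}$. Define a smoothed maximum by
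$$\Xi(\zeta)=\int\max_j(\zeta_j+\Delta w_j)\,\eta(w)\,dw .$$
It is within $\Delta$ of the maximum, and its second derivatives are $O(1/\Delta)$. Its first derivatives are nonnegative and sum to one. Moreover, $\partial_j\Xi(\zeta)=0$ unless $\zeta_j\ge\max_i\zeta_i-\Delta$.

Put $\Phi^\pm=\Xi(\pm Z)$. The Taylor remainder in $\mathcal L\Phi^\pm$ is $O((J^2\rho+r)/\Delta)=O(\mathcal E)$. Hence
$$\mathcal L\Phi^\pm=\mp F\mp\sum_j\partial_j\Xi(\pm Z)\,D_j+O(\mathcal E).\tag{16}$$

Suppose $y_1\ge zN$ and $\partial_j\Xi(Z)>0$. Comparing $Z_j$ with its neighbours in (15) gives, for large $N$,
$$y_j\ge y_j^*-2\Delta,\qquad\text{and}\qquad y_{j+1}\le y_{j+1}^*+2\Delta\ \text{ if }j\le p-2 .$$
For $j=1$, the first inequality comes from the assumption $y_1\ge zN$.

If $j\le p-2$, both $y_j^*$ and $y_{j+1}^*$ are at least $J^2/C$. Therefore
$$a_jy_j\ge(1-CJ^{-1/2})\,Fy_{j+1}/\lambda,\qquad\text{so}\qquad D_j\ge-CJ^{1/2}r_{2j+2}.$$
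If $j=p-1$, then (14) gives $D_j\ge-CJ^{1/2}(r_{2p}+s_p)$. In either case $D_j\ge-C\mathcal E$.

Suppose instead that $y_1\le zN$ and $\partial_j\Xi(-Z)>0$. Then $y_j\le y_j^*+2\Delta$, and $y_{j+1}\ge y_{j+1}^*-2\Delta$ if $j\le p-2$. The same computation gives $D_j\le C\mathcal E$.

By (16), in $\mathcal R_N$,
$$\mathcal L\Phi^+\le-F+C\mathcal E\ \text{ if }y_1\ge zN,\qquad\mathcal L\Phi^-\le F+C\mathcal E\ \text{ if }y_1\le zN.\tag{17}$$

The Dynkin martingales of $\Phi^\pm$, stopped at $\tau$, have mean quadratic variation at most $C\langle J^2\rho+r\rangle\le CJN$. By Doob's inequality their suprema are $o_P(N)$. Lemma 8 gives $\int_0^\tau\mathcal E\,dt=o_P(N)$. Finally, $\Phi^\pm=\pm(y_1-zN)+o(N)$ uniformly in $\mathcal R_N$. Integrating (17) over $[t_1,t_2]$ and using Lemma 7 proves the lemma. ∎

**Proposition 11.** Under (12), in probability,
$$\sup_{t\le T}\big|X(N^\gamma t)/N-u_\xi(t)e_2\big|\to0,\qquad T_0/N^\gamma\to t_*\xi^\gamma .$$

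*Proof.* For $\xi=0$, use Lemma 7 and (7). Let $0<z_0<\xi$, and enlarge $T$ so that $c_*z_0^{1/p}T>3$. By Lemma 7 and the first bound of Lemma 10 with $z=z_0$, we have $\tau=\tau_{z_0}$ whp.

Let $z_0\le z'<z<\xi$ and $z''>z$. By Lemma 7, whp $z'N\le X_2\le z''N$ on $[\tau_z,\tau_{z'})$. Apply Lemma 10 at the levels $z'$ and $z''$, and let $z''\downarrow z$. This gives
$$\frac{z-z'}{c_*z^{1/p}}-o_P(1)\le\frac{\tau_{z'}-\tau_z}{N^\gamma}\le\frac{z-z'}{c_*(z')^{1/p}}+o_P(1).$$
The same holds for $z=\xi$, with $0$ in place of $\tau_\xi$. Sum over a partition and refine it. Since $z_0$ is arbitrary, we obtain
$$\frac{\tau_z}{N^\gamma}\to\int_z^\xi\frac{dw}{c_*w^{1/p}}=t_*(\xi^\gamma-z^\gamma)\qquad(0<z<\xi).$$

By Lemma 7, on $[0,TN^\gamma]$ the process $X_2$ is nonincreasing up to $o_P(N)$, and all other coordinates are $o_P(N)$. The convergence of the passage times therefore gives the first assertion.

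We also have $T_0\ge\tau_z$, and $|X(\tau_z)|\le2zN$ whp. On the latter event, (7) bounds the conditional mean of $T_0-\tau_z$ by $C(1+zN)^\gamma$, with $C$ independent of $z$. Letting $z\downarrow0$ gives the second assertion. ∎

## 7. The intermediate species

Assume (12) with $0<z_0<\xi$, and take $T$ large as in the last proof. Put
$$\bar y=\big(y_j/J^{p+1-j}\big)_{j\le p-1}.$$
Consider the finite measures $f\mapsto N^{-\gamma}\langle f(\bar y)\rangle$ on the compact space $[0,\infty]^{p-1}$, metrized through $\arctan$. Let $\omega$ be their weak limit along a subsequence. It is supported in $\{z_0\le\bar y_1\le3\}$. Define
$$\varphi_j=\lambda a_j\bar y_j/\bar y_{j+1}\quad(j\le p-2),\qquad\varphi_{p-1}=\beta\sqrt{2a_{p-1}\bar y_{p-1}} .$$
With the convention $0/0=\infty/\infty=0$, these functions are lower semicontinuous.

**Proposition 12.** For every $j\le p-1$, we have $\varphi_j=c_*\bar y_1^{1/p}$ $\omega$-almost everywhere.

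*Proof.* Fix $\theta>0$ and a Lipschitz function $\chi(\bar y)\ge0$ that vanishes outside $\{\varphi_j>\theta\}$. Then $\chi D_j\ge0$, so Lemma 9 gives
$$\kappa_{2j+1}\chi r_{2j+1}\ge\theta J\chi-\chi\mathcal LB_j-C\mathcal E .$$
The jumps of $\chi$ are $O(J^{-2})$. Thus $\chi\mathcal LB_j=\mathcal L(\chi B_j)+O(Qr/J)$, and Dynkin's formula gives $\langle\chi\mathcal LB_j\rangle=o(N)$. Along the subsequence, therefore,
$$\liminf N^{-1}\kappa_{2j+1}\langle\chi r_{2j+1}\rangle\ge\theta\,\omega(\chi).\tag{18}$$
By (2) and Proposition 11,
$$\kappa_{2j+1}\langle r_{2j+1}\rangle=P_j(x^N)-\mathbb EP_j(X(\tau))+\kappa_1\langle x_1\rangle=(\xi-z_0)N+o(N).$$

Let $g$ be continuous with $0\le g\le\varphi_j$, and let $\varepsilon>0$. Choose a finite Lipschitz partition of unity $(\chi_k)$ such that $g$ oscillates by at most $\varepsilon$ on each support. Apply (18) to $\chi_k$ with $\theta=\min_{\operatorname{supp}\chi_k}g-\varepsilon$, whenever this is positive, and sum over $k$. We get
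$$\omega(g)-2\varepsilon\,\omega(1)\le\xi-z_0 .$$
By lower semicontinuity, $\omega(\varphi_j)\le\xi-z_0$ for every $j$.

On the other hand, Proposition 11 and the equation $\dot u_\xi=-c_*u_\xi^{1/p}$ give $\omega(c_*\bar y_1^{1/p})=\xi-z_0$.

If $z_0\le\bar y_1\le3$ and some $\bar y_j$ is $0$ or $\infty$, then some $\varphi_i$ is infinite. Such points are therefore $\omega$-negligible. Elsewhere $\varphi_1\cdots\varphi_{p-2}\varphi_{p-1}^2=c_*^p\bar y_1$, and the arithmetic–geometric mean inequality gives
$$\varphi_1+\dots+\varphi_{p-2}+2\varphi_{p-1}\ge p\,c_*\bar y_1^{1/p}.$$
The integral of the left side is at most that of the right side. So equality holds almost everywhere, which forces every $\varphi_j$ to equal $c_*\bar y_1^{1/p}$. ∎

## 8. Proofs of the theorems

**Proof of Theorem 1.** By a subsequence argument, Proposition 11 holds uniformly over initial states $x\in\mathcal G_N$ with $|x|\le2N$, with $x_2/N$ in place of $\xi$. Note that $\sigma_N\le T_0$, because $0\in\mathcal G_N$. Part (a) now follows from the strong Markov property at $\sigma_N$ and parts 1 and 2 of Proposition 5.

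Part (b) follows from (a), part 3 of Proposition 5, and the uniform continuity of $u_\xi$.

For (c), solve the identities of Proposition 12. Every subsequential limit $\omega$ is carried by the curve
$$\bar y_j=(\lambda/c_*)^{j-1}a_1\cdots a_{j-1}\,\bar y_1^{\,1-(j-1)/p}.$$
Hence
$$N^{-\gamma}\Big\langle1\wedge\big|\bar y_j-(\lambda/c_*)^{j-1}a_1\cdots a_{j-1}\,\bar y_1^{\,1-(j-1)/p}\big|\Big\rangle\to0$$
for every sequence of initial states satisfying (12). Apply this after $\sigma_N$, use (b), and let $z_0\downarrow0$. ∎

**Proof of Theorem 2.** Theorem 1 gives $T_0/N^\gamma\le t_*+o_P(1)$, uniformly over $|x|\le N$. From $Ne_2$, it gives $T_0/N^\gamma\to t_*$.

Put $t_N=2t_*N^\gamma$. By Lemma 4, $\mathbb E_x|X(t_N)|\le CN$. By (7) and Hölder's inequality,
$$\mathbb E_x(T_0-t_N)_+\le C\,\mathbb E_x\big[(1+|X(t_N)|)^\gamma;\,T_0>t_N\big]\le CN^\gamma\,\mathbb P_x(T_0>t_N)^{1/p}=o(N^\gamma),$$
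uniformly over $|x|\le N$. Bounded convergence for $(T_0\wedge t_N)/N^\gamma$ now gives the asymptotics of the means.

Let $t>t_*$, and choose $t'\in(t_*,t)$. The distance to stationarity is nonincreasing in time, so the strong Markov property at $T_0$ gives
$$\|\mathbb P_x(X(tN^\gamma)\in\cdot)-\pi\|_{TV}\le\mathbb P_x(T_0>t'N^\gamma)+\|\mathbb P_0(X((t-t')N^\gamma)\in\cdot)-\pi\|_{TV}.$$
The first term tends to zero uniformly over $|x|\le N$. The second tends to zero by ergodicity.

Let $t<t_*$, and start from $Ne_2$. By Theorem 1(b), $X_2(tN^\gamma)\ge Nu_1(t)/2$ whp, whereas $\pi(x_2\ge Nu_1(t)/2)\to0$. The distance therefore tends to one. ∎
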